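# Inadmissibility of information criteria as model selection rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** In normal linear regression with known variance, every rule for choosing among least squares fits is admissible. We show that this fails for the standard information criteria when the variance is estimated and the loss is the Kullback–Leibler discrepancy of the selected model. For any fixed design and nested candidate models, selection by AIC, the corrected AIC or BIC is admissible if and only if there are at most three candidates. With four or more, another rule choosing among the same fits has strictly smaller risk at every parameter value. The inadmissibility extends to all-subsets selection in nearly orthogonal designs and, under an explicit condition on the sample size, to multivariate regression with unknown covariance.

## 1 Introduction

Let $Y\in\mathbb R^{n\times q}$ follow the regression model
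$$Y=XB+\mathcal E,$$
where $X$ is a fixed $n\times p$ matrix of rank $p$, the rows of $\mathcal E$ are independent $\mathrm N_q(0,\Sigma)$ vectors, and $B$ and $\Sigma\succ O$ are unknown. We assume $n-p-q-1>0$ throughout, so that all risks are finite.

A candidate model is a subspace $V_J$ of the column space $V$ of $X$. If $P_J$ is the projection onto $V_J$, the fitted mean is $P_JY$ and the fitted covariance is $R_J/n$, where $R_J=Y^\top(I-P_J)Y$. Up to an additive constant, the Kullback–Leibler discrepancy of this fit is $nL_J$, where
$$L_J=\log\det R_J+\operatorname{tr}\left[R_J^{-1}\{n\Sigma+(P_JY-XB)^\top(P_JY-XB)\}\right].\tag{1}$$

AIC (Akaike, 1973) and its corrected version AICc (Sugiura, 1978; Hurvich and Tsai, 1989) were designed to select a model with small discrepancy. Following the loss estimation approach of Johnstone (1988), Matsuda (2022) proved that AICc can be improved as an estimator of the discrepancy of one given model. He also found in a simulation that the improved estimator selects the true model more often. This raises the question of whether the *selection* made by AICc can be improved uniformly.

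Earlier results on selection point towards admissibility. Kempthorne (1984) proved that all selection rules are admissible under squared prediction error. Stone (1981) proved admissibility of a penalized rule for a loss that includes a complexity cost, and Stone (1982) gave a local asymptotic result for rules of Akaike's type. Butler (1981) and Takada (1982) obtained admissibility results for identifying the true subset. Post-selection estimators can be dominated by shrinkage estimators (Sclove, Morris and Radhakrishnan, 1972), but these change the fits and are not selection rules.

Here we keep the maximum likelihood fits and take (1) as the loss. For a single response and nested candidates ending in $V$, we prove that **AIC, AICc and BIC are admissible selection rules if and only if there are at most three candidates**. This holds for every design and every $n\ge p+3$. With five or more candidates, every strictly increasing penalty gives an inadmissible rule.

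The improvement comes from data at which four or more nested models tie. For the criterion to be Bayes, the posterior losses must agree on all decision boundaries through such a point. This constrains the derivatives of the posterior mean. The posterior mean is also proportional to a gradient, and the two requirements are incompatible.

Several of our tools have classical sources. Sending the parameter to infinity to isolate the edge of a convex set is due to Birnbaum (1955) and Stein (1956). The duality between priors and improvements is that of Stein (1955). Shao and Strawderman (1994) improved a nonsmooth estimator by a local perturbation, and the prior in Lemma B.2 modifies a construction of Kiefer and Schwartz (1965).

Section 2 formulates the selection problem. Section 3 proves inadmissibility, and Section 4 proves admissibility for short nested lists. Section 5 applies these results to the standard criteria, and Section 6 lists what remains open. The technical lemmas are proved in the Appendix.

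## 2 Model selection framework

### 2.1 General setting

Fix a finite list of distinct candidates that includes $V$ and a subspace $V_0$ contained in all the others. Put $p_0=\dim V_0$, $n'=n-p_0$ and $p'=p-p_0$.

A selection rule $\phi$ chooses $J$ with probability $\phi_J(Y)$, and its risk is $\mathrm E_{B,\Sigma}[\sum_J\phi_JL_J]$. It is admissible if no rule has risk at most as large everywhere and smaller somewhere.

We construct randomized rules that depend on the sufficient statistic. The orientation of the full-model residuals is continuously distributed, ancillary and independent of that statistic. It can therefore serve as the randomizer, which gives nonrandomized rules with the same risks.

We write $|\cdot|$ for the Euclidean or operator norm and $h_K(\theta)=\max_{z\in K}\theta\cdot z$. The letters $c$ and $C$ denote positive constants that may change between occurrences.

### 2.2 Linear regression with known variance

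When $q=1$ and the variance $\sigma^2$ is known, the discrepancy is an increasing affine function of $|P_JY-XB|^2$.

**Proposition 2.1** (Kempthorne, 1984). *Under squared prediction error, every rule for selecting among the least squares fits of a normal linear regression model is admissible.*

Indeed, under the prior $XB\sim\mathrm N(0,\sigma^2P_V)$, the posterior mean $P_VY/2$ is equidistant from all the fits. Thus every rule is Bayes.

### 2.3 Information criterion as selection rule

For unknown covariance, let $\hat J$ minimize $n\log\det R_J+\mathrm{pen}_J$, where the penalties are constants with $\mathrm{pen}_J>\mathrm{pen}_0$ for $J\ne0$. Equivalently, $\hat J$ minimizes
$$\frac{\det R_J}{w_J},\qquad w_J=\exp\{-(\mathrm{pen}_J-\mathrm{pen}_0)/n\}.$$
Ties have probability zero. We write $w_V$ for the weight of the full model.

The following condition provides a point at which exactly the members of a chain tie.

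**Condition (C).** There are candidates $V_0\subsetneq\dots\subsetneq V_k$ with $1=w_0>\dots>w_k$, and unit vectors $e_j\in V_j\cap V_{j-1}^\perp$, such that
$$z^*=\sum_{j=1}^k\sqrt{w_{j-1}-w_j}\,e_j$$
satisfies $|P_Jz^*|^2<1-w_J$ for every candidate outside the chain. Moreover, either $k\ge4$, or $k=3$ and
$$(1-w_3)c_1c_3\ne(2-\log w_3)c_2,\qquad c_j=\frac{\log w_{j-1}-\log w_j}{w_{j-1}-w_j}.\tag{2}$$

For a nested list with increasing penalties, we take the whole list as the chain. Then (C) places no restriction on the design.

## 3 Inadmissibility of information criteria

### 3.1 Single response

**Theorem 3.1.** *Let $q=1$ and assume (C). Then some selection rule has strictly smaller risk than $\hat J$ at every parameter value.*

*Proof.* Write $y,\mu,\sigma^2$ for $Y,XB,\Sigma$. Let $H=V\cap V_0^\perp$ and
$$z=\frac{P_Hy}{\sqrt{R_0}},\quad \xi=\frac{\sqrt{R_0}}{\sigma},\quad\theta=\frac{P_H\mu}{\sigma},\quad z_J=P_Jz,\quad r_J=1-|z_J|^2=\frac{R_J}{R_0}.$$
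Then $\hat J$ is a function of $z$. On $\xi>0$, $|z|<1$, the density of $(\xi,z)$ is a constant multiple of
$$(1-|z|^2)^{(n-p-2)/2}\,\xi^{n'-1}\exp(-\xi^2/2+\xi\,\theta\cdot z-|\theta|^2/2).$$
Since $P_0y$ is independent of $(\xi,z)$,
$$\mathrm E[L_J\mid\xi,z]=\log R_0-1+\log r_J+\frac{1+(n+p_0+|\theta|^2)/\xi^2-2\theta\cdot z_J/\xi}{r_J}.$$
Define
$$m(z;\theta)=\int_0^\infty\xi^{n'-1}e^{-\xi^2/2+\xi\theta\cdot z}\,\mathrm d\xi,\qquad G(z;\theta)=\int_0^\infty\xi^{n'-3}e^{-\xi^2/2+\xi\theta\cdot z}\,\mathrm d\xi,$$
and $A=m+(n+p_0+|\theta|^2)G$. Integrating the terms that depend on $J$ over $\xi$ gives
$$f_J=m\log r_J+\frac{A-2z_J\cdot\nabla G}{r_J},\tag{3}$$
where $\nabla$ acts on $z$. Integration by parts gives
$$m=(n'-2)G+z\cdot\nabla G.\tag{4}$$

Let $\mathcal C$ be the convex cone of functions
$$T(\theta)=\int\sum_Jg_J(z)\,(f_J-f_{\hat J(z)})(z;\theta)\,\mathrm dz,\tag{5}$$
where the $g_J\ge0$ are bounded and compactly supported in the open unit ball. For small $\varepsilon$, consider the rule that switches from $\hat J$ to $J$ with probability $\varepsilon g_J(z)(1-|z|^2)^{-(n-p-2)/2}$. Its risk minus that of $\hat J$ is a positive multiple of $e^{-|\theta|^2/2}T(\theta)$. It therefore suffices to find an everywhere negative element of $\mathcal C$.

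Take $K$ and $T\in\mathcal C$ from Lemma A.2, with $a=e=0$. Since $0$ and $z^*$ are interior to $K$, some neighborhood $U$ of $z^*$ lies in $\beta K$ for some $\beta<1$. Put $W(\theta)=\exp\{\beta h_K(\theta)^2/2\}$. The lemma gives $T\le-W$ outside a compact set. Since $m(z^*;\cdot)$ is positive and continuous, there is $C$ such that
$$T-Cm(z^*;\cdot)\le-W\quad\text{everywhere.}\tag{6}$$

On $U$ we have $\theta\cdot z\le\beta h_K(\theta)$. Hence $G/W$, $m/W$, $A/W$ and each of their $z$-derivatives are bounded uniformly in $\theta$. They define smooth maps from $U$ into the Banach space $\ell^\infty$ of bounded functions of $\theta$.

Let $\mathcal L\subset\ell^\infty$ be the closed linear span of the functions $(f_i-f_j)(z;\cdot)/W$, over points $z\in U$ at which $i$ and $j$ are the only minimizers of the criterion. After shrinking $U$, only members of the chain occur here. Arbitrarily near such a point there are balls on which $i$ is selected and balls on which $j$ is selected. Concentrating $g_j$ or $g_i$ on these balls approximates the generator with either sign. Thus $\mathcal L$ lies in the uniform closure of $\mathcal C/W$.

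Let $\pi$ be a bounded linear functional on $\ell^\infty$ that vanishes on $\mathcal L$. Applying $\pi$ to $G/W$, $m/W$ and $A/W$ gives smooth real functions that satisfy the hypotheses of Lemma A.1. Hence $\pi(m(z^*;\cdot)/W)=0$. By the Hahn–Banach theorem, $m(z^*;\cdot)/W\in\mathcal L$.

Consequently some $T'\in\mathcal C$ satisfies $|T'+Cm(z^*;\cdot)|\le W/2$. By (6), $T+T'\le-W/2<0$. ∎

### 3.2 Multi-response

Put
$$\bar e=\frac{w_V(1-\log w_V)}{1-w_V}.$$

**Theorem 3.2.** *Let $q\ge2$. Assume (C) and*
$$\frac{q-1}{(n'-q-1)\min_{J\ne0}(1-w_J)}<\bar e.\tag{7}$$
*Then some selection rule has strictly smaller risk than $\hat J$ for every $B$ and $\Sigma$.*

*Proof.* Write $(I-P_0)Y\Sigma^{-1/2}=QS$, where $Q$ is a uniformly chosen orthonormal basis of the column space of $(I-P_0)Y$ and $S$ is $q\times q$. Put
$$Z=P_HQ,\qquad\Theta=P_HXB\Sigma^{-1/2},\qquad\mathsf R_J=I-Z^\top P_JZ.$$
A randomized rule may use $Z$, and $\hat J$ minimizes $\det\mathsf R_J/w_J$. Apart from positive factors that depend only on $Z$ or only on $\Theta$, the density of $(Z,S)$ is
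$$|\det S|^{n'-q}\exp\{-\|S\|_{\mathrm F}^2/2+\operatorname{tr}(\Theta^\top ZS)\}.$$
Up to a term common to all models, $\mathrm E[L_J\mid Z,S]$ equals
$$\log\det\mathsf R_J+\operatorname{tr}\left[\mathsf R_J^{-1}\{(n+p_0)(SS^\top)^{-1}+(P_JZ-\Theta S^{-1})^\top(P_JZ-\Theta S^{-1})\}\right].$$
Let $F_J(Z;\Theta)$ be the integral over $S$ of the product of the last two displays. As before, we need an everywhere negative function of the form (5), with $F_J$ in place of $f_J$.

Since $n'-q\ge2$, the determinant cancels the singularities of the inverses. On compact subsets of $\{Z^\top Z\prec I\}$ we therefore have
$$\|\nabla_ZF_J\|_{\mathrm F}\le C(1+|\Theta|)^{C_0}\exp(\|\Theta^\top Z\|_{\mathrm F}^2/2),\tag{8}$$
where $C_0$ depends only on $n$ and $q$.

First take $Z=(z,0)$, with only the first column nonzero. The loss differences then involve $S$ only through the first column of $S^{-1}$. Write the first row of $S$ as $\xi v^\top$ with $|v|=1$. In a basis $(v,v^\perp)$, the remaining rows are $(\zeta,S_1)$. Given the first row, $\zeta$ is standard normal and independent of $S_1$, and $S_1^\top S_1\sim W_{q-1}(n'-1,I)$.

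In this basis, the first column of $S^{-1}$ is $(1,-S_1^{-1}\zeta)/\xi$. Its conditional mean is $v/\xi$, and its conditional covariance is $(I-vv^\top)/\{\xi^2(n'-q-1)\}$. The radial weight is $\xi^{n'-1}$. Up to a positive constant factor and a common term, it follows that
$$F_J((z,0);\Theta)=\int_{|v|=1}\left(f_J+\frac{e(v)G}{r_J}\right)(z;\Theta v)\,\mathrm dv,\tag{9}$$
where
$$e(v)=\frac{(n+p_0)(q-1)+\|\Theta\|_{\mathrm F}^2-|\Theta v|^2}{n'-q-1}.$$

Fix $b\ge1$ with $2b>C_0+2p'+2q$. Apply Lemma A.2 with $a=bp'(q-1)$ and with $e_0$ strictly between the two sides of (7). Put $h=\max_vh_K(\Theta v)$, which is comparable to $|\Theta|$.

The set $N$ of that lemma contains the centered ball of squared radius $\min_{J\neq0}(1-w_J)$. Also $\|\Theta\|_{\mathrm F}^2-|\Theta v|^2\le(q-1)|\Theta|^2$. Hence, for $K$ close to $N$, small $\eta>0$ and large $|\Theta|$,
$$h_K(\Theta v)\ge(1-\eta)h\quad\Longrightarrow\quad e(v)\le e_0h_N(\Theta v)^2.$$
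The other directions $v$ contribute at most a polynomial times $e^{(1-\eta)^2h^2/2}$. Using the directions within $|\Theta|^{-2}$ of a maximizer, we obtain
$$\int T^{e(v)}(\Theta v)\,\mathrm dv\le-c|\Theta|^{-2a-2p'-2q}e^{h^2/2}\tag{10}$$
for large $|\Theta|$.

The matrices $(z,0)$ form a null set, so we spread the mass $g_J(z)\,\mathrm dz$ uniformly over
$$\{(z,E):\|E\|_{\mathrm F}\le\varepsilon s(z)^b\},$$
with $s$ as in Lemma A.2. The resulting densities are bounded, because $g_J\le Cs^a$. For small $\varepsilon$, the selected model is the same at $(z,E)$ as at $(z,0)$.

The ball of radius $s(z)$ about $z$ lies in $K$, so $|\Theta^\top z|\le h/(1+s(z))$. For small $\varepsilon$ this gives $\|\Theta^\top Z\|_{\mathrm F}^2\le h^2-cs(z)|\Theta|^2$. By (8), the spreading changes the left side of (10) by at most
$$C|\Theta|^{C_0}e^{h^2/2}\sup_{s\geq0}s^{a+b}e^{-cs|\Theta|^2}\le C|\Theta|^{C_0-2a-2b}e^{h^2/2}.$$
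This is negligible by the choice of $b$.

Finally, the kernels (9) have the form (3) and satisfy (4), with $m$ and $G$ averaged over $v$ and a different $A$. Lemma A.1 allows any $A$. By (8), $F_J/W$ is continuous into $\ell^\infty$ near $(z^*,0)$ for $W=e^{\beta h^2/2}$ and some $\beta<1$. The proof of Theorem 3.1 now applies from (6) onwards. ∎

## 4 Admissibility for at most three nested models

**Theorem 4.1.** *Let $q=1$. Suppose the candidates are $V_0\subsetneq\dots\subsetneq V_k=V$ with $k\le2$ and strictly increasing penalties. Then $\hat J$ is admissible. In fact, every rule whose risk is nowhere larger agrees with $\hat J$ almost everywhere.*

*Proof.* We may assume $k\ge1$. Let $\phi$ satisfy
$$\mathrm E_{\mu,\sigma}\Big[\sum_j\phi_j(L_j-L_{\hat J})\Big]\le0\quad\text{for all }\mu,\sigma.\tag{11}$$
Put $\psi=1-\phi_{\hat J}$, and let $\Delta$ be the support of the measure $\psi\,\mathrm dy$. We must show that $\Delta$ is empty.

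The maps $y\mapsto ay+v$, with $a>0$ and $v\in V_0$, preserve (11). Replace $\phi$ by a mixture, with positive weights, of its images under a countable dense subgroup. Then $\Delta$ is invariant under all these maps.

Write $s=R_k$ and
$$\ell_j(y,\mu)=\log R_j+|P_jy-\mu|^2/R_j.$$
We need two identities. For $i<j$ and $0<R_j<R_i$, put
$$Q=P_j-P_i,\qquad\rho=1-R_j/R_i,\qquad\mu_{ij}(y)=P_iy+Qy/\rho.$$
With $\mu=\mu_{ij}(y)$, direct expansion gives
$$\ell_l(y,\mu)=\log R_l+\frac2\rho-1-\frac{R_j}{\rho R_l}\qquad(i\le l\le j),\tag{12}$$
which is strictly increasing in $R_l$. If primes denote values at another point $y'$, then
$$|y'-\mu|^2-|y-\mu|^2=|P_i(y'-y)|^2+\big(\sqrt{R_i'}-\sqrt{R_i}\big)^2+2\Big(\sqrt{R_iR_i'}-\frac{Qy'\cdot Qy}\rho\Big).\tag{13}$$
When $R_i'>0$, the Cauchy–Schwarz inequality gives $Qy'\cdot Qy/\rho\le\sqrt{R_iR_i'\rho'/\rho}$.

*Step 1: points near $V\setminus V_{k-1}$.* Take $y_0\in V\setminus V_{k-1}$. Lemma B.2 applies with $j=k$ on a ball about $y_0$ whose radius is a small fixed multiple of $\operatorname{dist}(y_0,V_{k-1})$. Hence
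$$s\ge cR_{k-1}\quad\text{on }\Delta.\tag{14}$$

*Step 2: points near $V_1\setminus V_0$ when $k=2$.* Put $\kappa=w_1/w_2$. Suppose points of $\Delta\cap\{R_1>\kappa s\}$ accumulate at $y_0\in V_1\setminus V_0$. Let $\beta$ be the lower limit of $s/R_1$ over these points as $y\to y_0$. By (14), $0<\beta\le1/\kappa$.

Take a sequence $y$ attaining this limit, put $\mu=\mu_{12}(y)$, and let $y'$ be any point of $\Delta$ nearest to $\mu$. By (13), $\rho'\ge\rho$, so $R_1'>\kappa s'$. Also $|y'-y|=O(\sqrt{R_1})$, so $y'\to y_0$. The definition of $\beta$ now gives $\rho'/\rho\to1$. Using (13) again,
$$R_1'/R_1\to1,\qquad|P_2(y'-y)|^2=o(R_1).$$
By (12), $\ell_1(y',\mu)-\ell_2(y',\mu)\to1-\log\beta>0$. Moreover $\ell_2(y',\mu)\to-\infty$, while $\ell_0(y',\mu)$ is bounded below. Model 2 is eventually the unique minimizer of the criterion at $y'$. This contradicts Lemma B.1.

Thus, near $y_0$, $\psi$ vanishes almost everywhere on $\{\hat J\ne1\}$. Lemma B.2 with $j=1$ gives $y_0\notin\Delta$.

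*Step 3: the remaining points.* For both values of $k$ we now have $\Delta\cap V\subset V_0$. Suppose $\Delta\neq\emptyset$. By invariance,
$$\Psi=\min_{j\ge1}\frac{R_j}{w_jR_0}$$
attains its minimum over $\Delta\setminus V_0$ on the compact set $\Delta\cap\{P_0y=0,\ R_0=1\}$.

Suppose this minimum is less than one. At every minimizing point, the criterion has a unique minimizer. This is immediate for $k=1$ and is Lemma B.3 for $k=2$. Take such a point $y$, and put $j=\hat J(y)$ and $\mu=\mu_{0j}(y)$.

Every $y'\in\Delta\setminus V_0$ has $\rho'\le\rho$. By (13), the points of $\Delta$ nearest to $\mu$ therefore satisfy $R_0'=R_0$ and $P_jy'=P_jy$. They also minimize $\Psi$, so the criterion has the unique minimizer $j$ there. By (12), $\ell_i>\ell_j$ at these points for all $i<j$. This contradicts Lemma B.1.

Hence $\Psi\ge1$ on $\Delta\setminus V_0$, and $\psi$ vanishes almost everywhere on $\{\hat J\ne0\}$. At $\mu=0$, inequality (18) gives $L_i>L_0$ almost everywhere for $i>0$. Then (11) forces $\psi=0$ almost everywhere. ∎

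## 5 Variable selection by AIC, AICc and BIC

For a candidate of dimension $j$, the penalties of AIC, AICc and BIC (Schwarz, 1978) are, up to additive constants,
$$2qj,\qquad\frac{nq(n+j)}{n-j-q-1},\qquad qj\log n.$$

**Corollary 5.1.** *For $q=1$ and nested candidates, each of AIC, AICc and BIC is an admissible selection rule if and only if there are at most three candidates. For $q\ge2$ and at least four nested candidates, each is inadmissible whenever (7) holds. For fixed $p$ and $q$, this includes all sufficiently large $n$.*

*Proof.* We first check (2). Put $l_j=\log(w_{j-1}/w_j)$. Equality in (2) would mean
$$l_1l_3(1-w_3)(w_1-w_2)=l_2(2+l_1+l_2+l_3)(1-w_1)(w_2-w_3).$$

For AIC and AICc, the $l_j$ are rational. The equality is then a polynomial equation with rational coefficients in $e^{-1/M}$, for some integer $M$. It is nontrivial, because the monomial $w_1$ occurs only on the left. This contradicts the transcendence of $e$.

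For BIC, the $w_j$ are algebraic and the $l_j$ are rational multiples of $\log n$. After division by $\log n$, the equality is a linear equation in $\log n$ with algebraic coefficients and nonzero constant term. This contradicts the transcendence of $\log n$.

As $n\to\infty$, the left side of (7) stays bounded and $\bar e\to\infty$. The claims now follow from Theorems 3.1, 3.2 and 4.1. ∎

**Corollary 5.2.** *Let the candidates be all subsets of $p\ge3$ columns of $X$, and suppose that $q=1$ or that (7) holds. If the columns are orthogonal, or sufficiently close to orthogonal for the given $n,p,q$, then AIC, AICc and BIC are inadmissible selection rules.*

*Proof.* For each criterion, $w_j$ is strictly decreasing and strictly convex in the subset size $j$. For AICc this follows from the convexity of $e^{-c/x}$ on $0<x<c/2$, with $c=q(2n-q-1)$ and $x=n-j-q-1$.

Take the chain formed by the first three columns. The three nonzero coordinates of $z^*$ are strictly decreasing. For orthogonal columns, every subset outside the chain therefore has $|P_Jz^*|^2<1-w_J$. These strict inequalities persist for nearby designs when the $e_j$ are obtained by Gram–Schmidt orthogonalization. Since (2) was verified above, (C) holds. ∎

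Corollary 5.1 covers the selection experiment of Matsuda (2022), which has $n=20$, $q=1$ and ten nested models. It also covers AICc at the multi-response dimensions used there, $n=30$, $p=10$ and $q=2$, with orders $0,\dots,10$. In that case the two sides of (7) are about $0.247$ and $0.317$.

In the other direction, with one response and two or three nested models, no improved loss estimator can yield a selection rule that dominates AICc.

## 6 Conclusion

For a single response and nested models, we have determined exactly when AIC, AICc and BIC are admissible selection rules under the Kullback–Leibler discrepancy. Estimating the variance destroys the universal admissibility in Kempthorne's theorem, and four candidates are enough for a strict improvement at every parameter value.

The dominating rule is obtained in part by an existence argument. We have not quantified its gain, which may be very small. Other open cases are multivariate regression when (7) fails, all-subsets selection for arbitrary designs, and the four-model penalties excluded by (2).

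## Appendix A. Lemmas for inadmissibility

We assume (C) and use the notation of Section 3.1. Put $\chi(r)=r\log r$.

**Lemma A.1.** *Let $G,m,A$ be any smooth real functions near $z^*$ that satisfy (4), and define $f_J$ by (3). Suppose $f_i=f_j$ at every point near $z^*$ where $i$ and $j$ are the only minimizers of the criterion. Then $m(z^*)=0$.*

*Proof.* Restrict to $z=\sum_{j=1}^k\sqrt{u_j}\,e_j$, where $u_j=r_{j-1}-r_j$ and $r_0=1$. Put $\rho=1-r_k$ and $x_j=r_j/w_j-1$. Then $x_1,\dots,x_k$ are coordinates centered at $z^*$, $x_0=0$, and the criterion locally minimizes $x_j$.

Near $z^*$, the function $f_i-f_j$ vanishes on a relatively open cone in the hyperplane $x_i=x_j$. So it vanishes at $z^*$, and its differential there is $g_{ij}\,\mathrm d(x_i-x_j)$. Summing around any triple of indices shows that all the $g_{ij}$ equal one number $g$. Thus
$$r_jf_j=r_jf_0+g(r_j-w_j)+O(|x|^2).$$

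Let $N_j=r_jf_j-m\chi(r_j)=A-2z_j\cdot\nabla G$. Then
$$N_{j-1}-N_j=4u_j\frac{\partial G}{\partial u_j},\qquad N_0-N_k=2z\cdot\nabla G.$$
Define the one-forms
$$\Lambda=\sum_j\Lambda_j\,\mathrm du_j,\quad\Lambda_j=\frac{\chi(r_{j-1})-\chi(r_j)}{u_j},\qquad\zeta=\{2-\chi(r_k)\}\,\mathrm d\rho-\rho\Lambda.$$
Up to smooth terms of order $|x|^2$, the preceding relations and (4) give
$$4\,\mathrm dG=f_0\,\mathrm d\rho-m\Lambda+g\sum_j\Big(1-\frac{w_{j-1}-w_j}{u_j}\Big)\mathrm du_j,$$
$$\{2-\chi(r_k)\}m=2(n'-2)G+\rho f_0-g(r_k-w_k).$$

We differentiate both equations at $z^*$. The sum in the first is a closed form, so
$$m\,\mathrm d\Lambda=\mathrm df_0\wedge\mathrm d\rho-\mathrm dm\wedge\Lambda.$$
At $z^*$, $\mathrm dG$ lies in the span of $\mathrm d\rho$ and $\Lambda$. The second equation therefore shows that $\rho\,\mathrm df_0-\{2-\chi(r_k)\}\,\mathrm dm$ lies in this span. Hence $\rho m\,\mathrm d\Lambda-\mathrm dm\wedge\zeta$ is a multiple of $\Lambda\wedge\mathrm d\rho$. Taking the wedge product with $\zeta$ yields
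$$m\,\mathrm d\Lambda\wedge\zeta=0\quad\text{at }z^*.$$

It remains to show that $\mathrm d\Lambda\wedge\zeta\ne0$. At $z^*$,
$$\mathrm d\Lambda=-\sum_{j=2}^kc_j\,\mathrm dr_{j-1}\wedge\mathrm dr_j.$$
Also $\zeta\ne0$, since its value on $\sum_ju_j\,\partial/\partial u_j$ is $2\rho$. So $\mathrm d\Lambda\wedge\zeta=0$ would make $\zeta$ a factor of $\mathrm d\Lambda$ and give $\mathrm d\Lambda\wedge\mathrm d\Lambda=0$. For $k\ge4$ this is false, because the coefficient of $\mathrm dr_1\wedge\dots\wedge\mathrm dr_4$ is $2c_2c_4$.

For $k=3$, use $\Lambda_j=\log w_j+w_{j-1}c_j=\log w_{j-1}+w_jc_j$ to obtain
$$\mathrm d\Lambda\wedge\zeta=\{(2-\log w_3)c_2-(1-w_3)c_1c_3\}\,\mathrm dr_1\wedge\mathrm dr_2\wedge\mathrm dr_3.$$
This is nonzero by (2). ∎

Let
$$N=\{z\in H:|z_J|^2\le1-w_J\text{ for all }J\ne0\}$$
be the region where model 0 minimizes the criterion. It is a compact convex subset of the open unit ball, with $0$ in its interior and $z^*$ on its boundary. Let $T^e$ denote (5) with $f_J$ replaced by $f_J^e=f_J+eG/r_J$.

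**Lemma A.2.** *Fix $a\ge0$ and $0\le e_0<\bar e$. There are a compact convex set $K$, arbitrarily close to $N$ and with $0,z^*$ in its interior, and bounded functions $g_J\ge0$ supported in $K$, such that*
$$T^e(\theta)\le-c|\theta|^{-2a-2p'}\exp\{h_K(\theta)^2/2\}$$
*for all large $|\theta|$ and all $0\le e\le e_0h_N(\theta)^2$. Moreover $g_J\le Cs^a$, where $s(z)$ is the smaller of $\operatorname{dist}(z,\partial K)$ and the gap between the two smallest values of $r_J/w_J$.*

*Proof.* Write $\theta=\lambda\omega$ with $|\omega|=1$. For $\omega\cdot z>0$, put
$$\delta=\frac{\omega}{\omega\cdot z},\qquad e'=\frac e{(\theta\cdot z)^2},\qquad\ell_J=\log r_J+\frac{|z_J-\delta|^2}{r_J}.$$
We use $\int_0^\infty\xi^je^{-\xi^2/2+\xi t}\,\mathrm d\xi\sim\sqrt{2\pi}\,t^je^{t^2/2}$ as $t\to\infty$. On compact subsets of the unit ball, and uniformly where $\omega\cdot z\ge c$, it gives
$$f_J^e/m=1+\ell_J+e'/r_J+o(1)\qquad(\lambda\to\infty).\tag{15}$$
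Without the restriction on $\omega\cdot z$, $|f_J^e|$ is at most a polynomial in $\lambda$ times $\exp\{(\theta\cdot z)_+^2/2\}$.

*Step 1: an inequality at $z^*$.* Let $\Omega_0$ be the set of unit outer normals to $N$ at $z^*$. For $\omega\in\Omega_0$, the vector $\delta$ is a nonnegative combination of $P_1z^*,\dots,P_kz^*$. So $\delta=\sum_j b_j\sqrt{u_j}\,e_j$ with $b_1\ge\dots\ge b_k$, where now $u_j=w_{j-1}-w_j$.

Put $\beta=u_3/(u_2+u_3)$, so that $w_2=\beta w_1+(1-\beta)w_3$. Define
$$\alpha_1=\frac{\beta w_1}{w_2},\qquad\alpha_3=\frac{(1-\beta)w_3}{w_2},\qquad\Gamma=\ell_2-\alpha_1\ell_1-\alpha_3\ell_3.$$
Then $\alpha_1+\alpha_3=1$. Since $r_j\ell_j=\chi(r_j)-r_j+1+|\delta|^2-2\delta\cdot z_j$, strict convexity of $\chi$ gives, at $z^*$,
$$w_2\Gamma=\chi(w_2)-\beta\chi(w_1)-(1-\beta)\chi(w_3)+2\beta u_2(b_3-b_2)<0.$$

*Step 2: switching to model 2 just outside $N$.* Let $\gamma(t)$ be the curve through $z^*$ in the span of the $e_j$ on which $r_j=(1+t)w_j$ for $1\le j\le k$. Put $\tau=\gamma'(0)$. For small $t<0$, the minimizers of the criterion at $\gamma(t)$ are exactly $1,\dots,k$. Also $z^*+t_1\tau$ is interior to $N$ for some $t_1>0$.

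Choose a closed neighborhood $\Omega_1$ of $\Omega_0$ and a small $\varepsilon>0$ such that the following hold whenever $|z-z^*|\le\varepsilon$ and $|v-\tau|\le\varepsilon$:

- $z+t_1v$ is interior to $N$;
- if $\omega\in\Omega_1$, then $\omega\cdot z>0$, $\omega\cdot v<0$ and $\Gamma<0$;
- if $\omega\notin\Omega_1$, then $\omega\cdot z\le h_N(\omega)-\varepsilon$.

Take $z^\circ=\gamma(-t_2)$ with $t_2>0$ small. Then $|z^\circ-z^*|<\varepsilon$, and both $\tau^\circ=\gamma'(-t_2)$ and $(z^*-z^\circ)/t_2$ are at distance less than $\varepsilon$ from $\tau$.

At $z^\circ$, the functions $r_j/w_j$, $1\le j\le k$, have independent gradients and equal derivatives along $\tau^\circ$. For $i=1,3$ there is therefore a closed ball $B_i\subset H$, arbitrarily near $\tau^\circ$, along whose elements $r_i/w_i$ has strictly the smallest derivative. For small $t_0$, model $i$ is selected at $z^\circ+tv$ with gap at least $ct$, for all $v\in B_i$ and $0<t\le t_0$. These points stay within $\varepsilon$ of $z^*$.

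Let $\nu_i$ be the uniform probability on $B_i$, and put
$$T_1^e=\sum_{i=1,3}\alpha_i\int\!\!\int_0^{t_0}t^{p'-1+a}(f_2^e-f_i^e)(z^\circ+tv)\,\mathrm dt\,\nu_i(\mathrm dv).$$
This has the form (5), with density at most $C|z-z^\circ|^a$. For $\omega\in\Omega_1$, substitute $t=u/\lambda^2$ and use (15). Uniformly in $\omega$,
$$\frac{(\lambda^2\omega\cdot z^\circ)^{p'+a}\,T_1^e}{m(z^\circ)}=C\sum_{i=1,3}\alpha_i\Big(\ell_2-\ell_i+\frac{e'}{r_2}-\frac{e'}{r_i}\Big)(z^\circ)\int\frac{\nu_i(\mathrm dv)}{|\omega\cdot v|^{p'+a}}+o(1).$$
At $z^\circ$ we have $1/r_2=\alpha_1/r_1+\alpha_3/r_3$. As the balls shrink to $\tau^\circ$, the sum therefore tends uniformly to $\Gamma/|\omega\cdot\tau^\circ|^{p'+a}<0$. Fixing the balls close enough to $\tau^\circ$, we get
$$T_1^e\le-c\lambda^{-2a-2p'}e^{(\theta\cdot z^\circ)^2/2}\qquad(\omega\in\Omega_1,\ \lambda\text{ large}).\tag{16}$$

*Step 3: switching away from model 0 inside $N$.* For a large integer $M$, put
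$$\pi_J=\Big(\frac{|z_J|^2}{1-w_J}\Big)^M,\qquad\Phi=\sum_{J\ne0}\pi_J,\qquad K_0=\{\Phi\le1\}.$$
The set $K_0\subset N$ is strictly convex, because the full model is a candidate. It tends to $N$ as $M\to\infty$. Choose $M$ so that its interior contains all the points $z+t_1v$ above, $h_{K_0}\ge h_N-\varepsilon/2$ on the unit sphere, and $e_0h_N^2/h_{K_0}^2<\bar e$ there. Put
$$T_0^e=\int_{K_0}(1-\Phi)^a\sum_{J\ne0}\frac{\pi_Jr_J}{|z_J|^2}(f_J^e-f_0^e)\,\mathrm dz.$$

As $\lambda\to\infty$, this integral concentrates at the unique maximizer $z$ of $\omega\cdot z$ on $K_0$, uniformly in $\omega$. At that point $\sum\pi_J=1$ and $\delta=\sum\pi_Jz_J/|z_J|^2$. Therefore
$$\sum_{J\ne0}\frac{\pi_Jr_J}{|z_J|^2}\Big(\ell_J-\ell_0+\frac{e'}{r_J}-e'\Big)=\sum_{J\ne0}\pi_J\frac{\chi(r_J)}{1-r_J}+1-|\delta|^2+e'\le e'-\bar e<0.$$
Here we used $r_J\ge w_V$, the fact that $\chi(r)/(1-r)$ is decreasing, and $|\delta|^2\ge|z|^{-2}\ge(1-w_V)^{-1}$. Bounding the mass from below on a ball of radius $c\lambda^{-2}$ about $(1-\lambda^{-2})z$ gives
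$$T_0^e\le-c\lambda^{-2a-2p'}e^{h_{K_0}(\theta)^2/2}\qquad(\lambda\text{ large}).\tag{17}$$

*Step 4: combining the two changes.* Let $K=\operatorname{conv}(K_0\cup\{z^\circ\})$ and $T^e=T_0^e+T_1^e$. The point $z^*$ lies strictly between $z^\circ$ and an interior point of $K_0$, so it is interior to $K$.

For $\omega\in\Omega_1$, add (16) and (17). For $\omega\notin\Omega_1$, we have $h_K(\omega)=h_{K_0}(\omega)$, and $T_1^e$ is exponentially smaller than the bound in (17). This proves the stated inequality.

Finally, $s\ge c(1-\Phi)$ on $K_0$, and $s(z^\circ+tv)\ge ct$ on the two cones of Step 2. Hence $g_J\le Cs^a$. ∎

## Appendix B. Lemmas for admissibility

We assume (11) and use the notation of Section 4. If $\mu\in V_j$ and $i>j$, then $|P_iy-\mu|^2=|P_jy-\mu|^2+R_j-R_i$. Consequently
$$L_i-L_j\ge R_j/R_i-1-\log(R_j/R_i)>0\quad\text{almost everywhere.}\tag{18}$$
For every $\mu$ and $j$,
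$$|L_j|\le|\log s|+|y|^2+2+(n\sigma^2+2|y-\mu|^2)/s.\tag{19}$$
Since $n-p\ge3$, the right side has a finite moment of order $5/4$.

**Lemma B.1.** *Let $\mu\in V_j$ and $\Delta\ne\emptyset$. The following cannot all hold at every point of $\Delta$ nearest to $\mu$: $s>0$, the criterion has the unique minimizer $j$, and $\ell_i(y,\mu)>\ell_j(y,\mu)$ for all $i<j$.*

*Proof.* Suppose they hold. Then the compact set of nearest points has a neighborhood $U$ on which $\hat J=j$. By (18), we may also arrange that, for small $\sigma$, every $L_i-L_j$ with $i\ne j$ is bounded below on $U$ by a fixed function that is positive almost everywhere.

Choose $\operatorname{dist}(\mu,\Delta)<d_1<d_2\le\operatorname{dist}(\mu,\Delta\setminus U)$. The set $U$ contributes at least $c\sigma^{-n}e^{-d_1^2/(2\sigma^2)}$ to (11). By (19), its complement contributes $O(\sigma^{-n}e^{-d_2^2/(2\sigma^2)})$. This contradicts (11) as $\sigma\to0$. ∎

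**Lemma B.2.** *Let $j\ge1$, $y_0\in V_j$ and $U=\{|y-y_0|<\varepsilon\}$. Suppose that $R_{j-1}\ge e^{4n+1}R_j$ on $U$, and that $\psi=0$ almost everywhere on $U\cap\{\hat J\ne j\}$. Then $\Delta$ contains no point with $|y-y_0|<\varepsilon/6$.*

*Proof.* Let $b=\dim V_j$ and $0<t_0<1/2$. Give $t=\sigma^2$ the probability density proportional to $t^{-3/4}v^{b/2}$ on $(0,t_0)$, where $v=2t_0-t$. Given $t$, let $\mu\sim\mathrm N(y_0,(v-t)P_j)$. With $u=|P_jy-y_0|^2$, the posterior density of $t$ is proportional to
$$h(t)=t^{-3/4-(n-b)/2}\exp\{-R_j/(2t)-u/(2v)\}.$$
The inequality $\int_0^{t_0}(t^2h)'\,\mathrm dt\ge0$ and the bound $n-b\ge3$ give
$$\mathrm E[t/2+t^2u/v^2\mid y]\le R_j.$$
Also $\mathrm E[nt+|P_jy-\mu|^2\mid t,y]\le(n+b)t+t^2u/v^2$. Hence $\mathrm E[L_j\mid y]\le\log R_j+4n$.

On $U$, the posterior mean of $L_i-L_j$ is therefore at least one for $i<j$. For $i>j$ it is bounded below by (18).

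Integrate (11) against this prior. The values $t\in[t_0/2,t_0]$ show that the marginal density is at least $ce^{-|y-y_0|^2/t_0}$. If the conclusion fails, $U$ contributes at least $ce^{-\varepsilon^2/(36t_0)}$.

Given $t$, the covariance of $y$ is at most $2t_0I$, so $U^c$ has probability at most $Ce^{-\varepsilon^2/(5t_0)}$. By (19) and Hölder's inequality, $U^c$ contributes $O(|\log t_0|e^{-\varepsilon^2/(25t_0)})$. Letting $t_0\to0$ gives a contradiction. ∎

**Lemma B.3.** *Let $k=2$. Suppose $y^*$ minimizes $\Psi$ over $\Delta\setminus V_0$, with $\Psi(y^*)<1$ and $s(y^*)>0$. Then models 1 and 2 do not tie at $y^*$.*

*Proof.* Suppose they tie. We construct two priors, one favoring each model, whose contributions cancel on the tie surface up to an exponentially small error.

Put $x_0=P_0y$, $x_j=(P_j-P_{j-1})y$, $\kappa=w_1/w_2$ and $D=R_1-\kappa s$. Near $y^*$, model 1 is selected when $D<0$ and model 2 when $D>0$. By invariance, assume $x_0^*=0$ and $R_0(y^*)=1$. Write
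$$r=R_1(y^*),\qquad\rho_1=1-r,\qquad\rho_2=1-r/\kappa,\qquad l=(r/\rho_1)x_1^*.$$

*Step 1: an exponent maximized at $y^*$.* For $0<\eta<1/\rho_1$, define
$$\Phi_\eta=l\cdot x_1-\tfrac12(R_1-\eta D)-\tfrac14|x_0|^2.$$
We have
$$R_1-\eta D=\frac r{\rho_1}|x_1|^2+\Big(\frac1{\rho_1}-\eta\Big)(R_1-rR_0)+\eta(\kappa s-rR_0),$$
and all three terms are nonnegative on $\Delta$ by minimality of $y^*$. Completing the square in $x_1$ shows that $\Phi_\eta\le r/2$ on $\Delta$. Equality holds only when $(x_0,x_1,R_1,D)=(0,x_1^*,r,0)$.

Let $U$ be a small open box about that point in these coordinates. The same expression gives
$$\Phi_\eta\le r/2-c(1+|y|^2)\quad\text{on }\Delta\setminus U.\tag{20}$$

*Step 2: two families of priors.* For $\lambda>0$, $t\ge1$ and $0<\gamma<1$, put
$$m_t=\exp\left[\lambda\{l\cdot x_1-t(R_1-\eta D)/2-\gamma|x_0|^2/2\}\right],\qquad b=1+\eta(\kappa-1).$$
This is the marginal of a positive, possibly improper, prior on $\mu\in V$, with $\sigma^2=1/(\lambda tb)$. To see this, note that $R_1-\eta D=bs+(1-\eta)|x_2|^2$. In each coordinate, a factor $e^{ux-ax^2/2}$ with $a<\sigma^{-2}$ is the convolution of $\mathrm N(0,\sigma^2)$ with a function of the same form. The resulting posterior has mean $x+\sigma^2(u-ax)$ and variance $\sigma^2(1-a\sigma^2)$.

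Thus the posterior mean and the posterior losses are
$$\bar\mu=\Big(1-\frac\gamma{tb}\Big)x_0+x_1+\frac l{tb}+\frac{\eta\kappa}bx_2,\qquad\bar L_j=\ell_j(y,\bar\mu)+\frac{v}{\lambda R_j},$$
where $v>0$ is continuous in $(t,\gamma)$ and does not depend on $y$ or $\lambda$. On $D=0$,
$$R_1(\bar L_2-\bar L_1)=\alpha R_1+(\kappa-1)\Big\{\frac{\gamma^2|x_0|^2+|l|^2}{(tb)^2}+\frac v\lambda\Big\},\tag{21}$$
where
$$\alpha=-\log\kappa+(1-1/\kappa)\{\kappa(1-\eta\kappa/b)^2-(\eta\kappa/b)^2\}.$$

At $y^*$ and $t=1$, $\bar\mu$ tends to $P_1y^*/\rho_1=\mu_{01}(y^*)$ as $\eta\to0$. It tends to $P_2y^*/\rho_2=\mu_{02}(y^*)$ as $\eta\to1/\rho_1$. By (12) and (18), we can choose $\eta_+<\eta_-$ such that, at $y^*$,
$$\ell_1<\min(\ell_0,\ell_2)\ \text{ for }\eta_+,\qquad\ell_2<\ell_1<\ell_0\ \text{ for }\eta_-.$$
Since $\alpha\to\kappa-1-\log\kappa>0$ as $\eta\to0$, we may assume $\alpha_+>0$. Equation (21) forces $\alpha_-<0$. Fix $U$ so small that these strict inequalities hold uniformly for the $\bar L_j$ on $U$, for $t$ near one and large $\lambda$.

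*Step 3: cancellation on the tie surface.* For each sign, let $\gamma(t)$ solve
$$\alpha\gamma'=(\kappa-1)\gamma^2/(tb)^2,\qquad\gamma(1)=1/2,$$
and put
$$\omega(t)=\frac\lambda{2|\alpha|}\exp\Big[-\frac{\lambda(\kappa-1)}{2\alpha}\int_1^t\Big\{\frac{|l|^2}{(ub)^2}+\frac{v(u,\gamma(u))}\lambda\Big\}\mathrm du\Big].$$
By (21), on $D=0$,
$$\partial_t(\omega m_t)=-\frac\lambda{2\alpha}\,\omega m_tR_1(\bar L_2-\bar L_1).\tag{22}$$
After shrinking $U$, we therefore have $-C\lambda\le\partial_t\log(\omega m_t)\le-c\lambda$ on $U$, for both signs and $t$ near one.

Take a small $\varepsilon>0$ with $(1+\varepsilon)\eta_+<\eta_-$, and define
$$M_\pm=\int_1^{1+\varepsilon}\omega m_t\,\mathrm dt,\qquad F_\pm=\int_1^{1+\varepsilon}\omega m_tR_1(\bar L_2-\bar L_1)\,\mathrm dt.$$
On $U$, $\pm F_\pm$ is positive and comparable to $M_\pm$. On $U\cap\{D=0\}$, the function $m_1$ does not depend on $\eta$, and (22) gives
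$$F_\pm=\pm m_1\{1+O(e^{-c\lambda})\}.$$

Now vary $D$, keeping $x_0,x_1,R_1$ fixed. This multiplies $F_\pm$ by $\exp\{\lambda t_\pm\eta_\pm D/2+O(|D|)\}$ for some $t_\pm\in[1,1+\varepsilon]$. For large $\lambda$, it follows that
$$\log(-F_-/F_+)=\beta D+O(e^{-c\lambda}),\qquad\beta=\beta(y,\lambda)\ge1.$$
Let $M=M_++M_-$. Since $(F_++F_-)/(F_+-F_-)=-\tanh\{\tfrac12\log(-F_-/F_+)\}$,
$$-\operatorname{sign}(D)(F_++F_-)\ge(c|D|-Ce^{-c\lambda})M\quad\text{on }U.$$
Both priors prefer model 1 to model 0 by a fixed margin. So, under their sum, every $j\ne\hat J$ has posterior excess loss at least $c|D|-Ce^{-c\lambda}$ on $U$.

*Step 4: the contradiction.* On $\Delta\cap U$,
$$ce^{\lambda\Phi_{\eta_+}}\le M\le C\lambda e^{\lambda r/2}.$$
On $\Delta\setminus U$, the inequality $R_1-\eta D\ge0$ gives
$$\omega m_t\le C\lambda\exp\left[\lambda\{\Phi_\eta+C\varepsilon(1+|y|^2)\}\right].$$
Choose $\varepsilon$ small enough for (20) to absorb the last term. The posterior mean of $|L_j|$ is at most $C(1+|y|^2)(1+1/s)$, and $1/s$ is locally integrable.

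Since $\psi$ vanishes almost everywhere off $\Delta$, Fubini's theorem allows us to integrate (11) against the sum of the two priors. We obtain, for some $c'>0$,
$$\int_U\psi\,|D|\,e^{\lambda\Phi_{\eta_+}}\,\mathrm dy\le C\lambda e^{\lambda(r/2-c')}.$$
But $y^*\in\Delta$, $\Phi_{\eta_+}(y^*)=r/2$, and $D\ne0$ almost everywhere. The left side is therefore at least $ce^{\lambda(r/2-c'/2)}$, which is a contradiction as $\lambda\to\infty$. ∎
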